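\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Rational triple covers of K3 surfaces in characteristic 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the general supersingular K3 surface of Artin invariant $\sigma$ in characteristic $3$ has a rational, purely inseparable triple cover if and only if $\sigma\leq 7$. We also construct special K3 surfaces of Artin invariants $8$ and $9$ which have such a cover.
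\end{abstract}

\maketitle

\section{Introduction}

A surface in characteristic $p$ is called a \emph{Zariski surface} if it is dominated by $\bbP^2$ through a purely inseparable rational map of degree $p$. Zariski K3 surfaces are supersingular, and Katsura and Sch\"utt asked in \cite{KS1} whether the converse holds. By Rudakov and Shafarevich \cite{RS2}, it does in characteristic $2$, and in characteristic $3$ for Artin invariant $\sigma\leq 6$. The weaker property of unirationality was recently established by Zou for all $\sigma\leq 9$ \cite{Z}.

In characteristic $3$, inseparable triple covers arise from $3$-divisible $A_2^n$ configurations of smooth rational curves. These were classified in \cite[Theorems 1.1, 1.2]{KS2}: one has $n=6$ or $9$, the cover is rational or K3, and a supersingular K3 surface carries such a configuration exactly when $\sigma\leq 7$. The last bound comes from the lattice spanned by the configuration, so it does not restrict other triple covers.

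In this paper we drop the configuration and consider arbitrary purely inseparable triple covers by rational surfaces. For general K3 surfaces, the threshold turns out to be the same.

\begin{theorem}\label{thm1}
In characteristic $3$, the following hold.
\begin{enumerate}
\item[(i)] Every supersingular K3 surface with $\sigma\leq 7$ is a Zariski surface.
\item[(ii)] For $\sigma\geq 8$, the periods of the Zariski K3 surfaces of Artin invariant $\sigma$ lie in a closed subset of dimension at most $6$ of Ogus' period space.
\item[(iii)] Hence the general supersingular K3 surface of Artin invariant $\sigma$ is Zariski if and only if $\sigma\leq 7$, that is, if and only if it carries a $3$-divisible $A_2^6$ configuration.
\end{enumerate}
\end{theorem}

Part (i) is a direct combination of \cite{KS2} with a theorem of Matsumoto \cite{M}; the work lies in (ii). By (ii) and \cite{Z}, the general K3 surfaces of Artin invariants $8$ and $9$ are unirational but not Zariski. In particular, the question from \cite{KS1} has a negative answer.

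One would like to remove the word ``general'' from (iii). Our second result shows that this is impossible. For a parameter $c$, consider the rational surface
\begin{equation}\label{eq:Y}
Y_c:\quad y^2=t^6(t+w)^2+t^6w+t^4w^2+ct^3+t+w
\end{equation}
with the function
\begin{equation}\label{eq:f}
f=u+(t+w)y,\qquad u=-t^3(t+w)^2+t^3w-w^3+c.
\end{equation}
Let $X_c$ be a minimal model of the subfield $k(t^3,w^3,y^3,f)$, which has index $3$ in $k(Y_c)$.

\begin{theorem}\label{thm2}
\leavevmode
\begin{enumerate}
\item[(i)] $X_0$ is a Zariski K3 surface of Artin invariant $8$, defined over $\bbF_3$.
\item[(ii)] For all but finitely many $c$, the surface $X_c$ is a Zariski K3 surface of Artin invariant $9$.
\end{enumerate}
In particular, these surfaces have a rational inseparable triple cover, but no $3$-divisible $A_2^n$ configuration.
\end{theorem}

We do not determine all Zariski K3 surfaces with $\sigma\geq 8$, and we do not claim that the number $6$ in Theorem \ref{thm1} is optimal.

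Sections \ref{s:fol} and \ref{s:triple} translate a rational triple cover into a foliation and derive its numerical invariants. Section \ref{s:curves} uses the shortage of $(-2)$-curves for $\sigma\geq 8$ to show that the canonical class of the foliation is big. This leaves four cases, whose deformations are bounded in Section \ref{s:bound}. The surfaces $X_c$ are studied in Section \ref{s:ex}, and the two theorems are deduced in Sections \ref{s:pf1} and \ref{s:pf2}.

\begin{convention}
We work over an algebraically closed field $k$ of characteristic $3$. Curves are integral. A divisor class and its pull-back to a blow-up have the same name.
\end{convention}

\section{Foliations and their resolution}\label{s:fol}

We recall some facts from \cite{RS1}, \cite{KT}. A \emph{foliation} on a smooth projective surface $S$ is a saturated subsheaf $\cF\cong\cO(-K_\cF)$ of $T_S$ which is closed under third powers. Its singular points are the zeros of a local generator $\zeta$, and $\mu$ denotes their multiplicity. The quotient $\pi:S\to S/\cF$ is purely inseparable of degree $3$. At a regular point there are formal coordinates in which $\cF$ is generated by $\partial_x$, and the quotient has local ring $k[[x^3,y]]$. One has
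\begin{equation}\label{eq:basic}
\pi^*K_{S/\cF}=K_S+2K_\cF,\qquad \sum\mu=c_2(S)+K_\cF\cdot(K_\cF-K_S).
\end{equation}

A curve $C$ is \emph{invariant} if $\zeta$ is tangent to it. Then $C=\pi^*\pi(C)$. Thus invariant branches meet at regular points with multiplicity divisible by $3$, and $3\mid C^2$ if $\cF$ is regular along $C$. If $C$ is invariant and smooth rational, then $\zeta|_C$ has $K_\cF\cdot C+2$ zeros. If $C$ is not invariant, then $\pi^*\pi(C)=3C$. Applying $\zeta$ to its equation gives the effective \emph{tangency divisor} on $C$. It has degree $(K_\cF+C)\cdot C$ and contains the singular points of $\cF$ on $C$.

Blow up a singular point, and let $l\geq 1$ be the order along the exceptional curve $E$ of a local $1$-form defining $\cF$. This is the order of $\zeta$ at the point if $E$ is invariant, and one more otherwise. The class $K_\cF$ becomes $K_\cF-(l-1)E$, and
\begin{equation}\label{eq:mu}
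\mu=l^2-l-1+\sum_{Q\in E}\mu(Q).
\end{equation}

If the linear part of $\zeta$ is not nilpotent, then $\cF$ can be linearized \cite{RS1}, and there are two cases. A \emph{radial} point $x\partial_x+y\partial_y$ has $l=2$ and is resolved by one blow-up; by \eqref{eq:mu}, this characterizes it. A \emph{saddle} $x\partial_x-y\partial_y$ has $l=1$, and its blow-up has two radial points. A simple zero of $\zeta|_C$ on a smooth invariant curve $C$ is of one of these types. Its resolution lowers $C^2$ by $1$ or $2$, respectively. At any singular point which is not radial, the linear part of $\zeta$ has trace zero.

Now blow up singular points repeatedly, with invariants $l_1,l_2,\dots$. We write $j\to i$, and call $j$ proximate to $i$, if the $j$-th centre lies on the strict transform of the $i$-th exceptional curve. Resolution of foliations is known in general (see \cite{P}), but we need more precise information.

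\begin{lemma}\label{lem:res}
The process ends with a regular foliation. Moreover:
\begin{enumerate}
\item[(i)] If $l_i=1$, then exactly two points are proximate to $i$, and both have $l=2$. No point is proximate to two points with $l=1$.
\item[(ii)] If the $i$-th exceptional curve is invariant, then at least two points are proximate to $i$, and $\sum_{j\to i}(l_j-1)=l_i+1$. Otherwise $l_i\geq 2+\sum_{j\to i}l_j$.
\item[(iii)] If $j\to i$ and $l_j\geq 3$, then $l_i\geq l_j-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove termination by induction on $\mu$. By \eqref{eq:mu}, only a nilpotent point with $l=1$ needs attention. Write $\zeta=(y+a)\partial_x+b\,\partial_y$ with $a,b\in\mathfrak m^2$. We have $\zeta^3=\lambda\zeta$ with $\lambda\in\mathfrak m$, so $\zeta^3(y)\in\mathfrak m^3$. Hence $b$ has no term $x^2$. The only singular point $Q$ on $E$ is the origin of the chart $(x,y/x)$, and there $\zeta$ vanishes to order at least two. As $\zeta|_E$ has two zeros, $l(Q)$ is $2$ or $3$. Blow up $Q$. If $l(Q)=3$, the sum of the multiplicities is $\mu-4$, and $E$ carries no singular point any more. If $l(Q)=2$, the sum is $\mu$, but it includes a simple zero of $\zeta|_E$. In both cases all multiplicities have dropped.

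In the end $3\mid E^2$. This forces $l(Q)=2$, and the remaining point on $E$ is radial. Together with the case of a saddle, this gives the first claim of (i). If a point is proximate to two others, then one of these is proximate to the other, and the second claim follows.

For (ii), let $\nu$ points be proximate to $i$. The final strict transform has square $-1-\nu$ and $K_\cF$-degree $l_i-1-\sum_{j\to i}(l_j-1)$. Now use the facts recalled above.

For (iii), we may assume that the $i$-th curve is invariant, and it suffices to find a second proximate point with $l\geq 2$. Take $j'\to i$ with $j'\neq j$. If $l_{j'}=1$, then two invariant exceptional curves cross. Their intersection is proximate to $i$ and $j'$, and it has $l=2$ by (i).
\end{proof}

\section{Triple covering}\label{s:triple}

Let $X$ be a Zariski K3 surface. Taking cubes in the function field of the cover, we obtain a foliation $\cF$ on $X$ with rational quotient. Put $D=K_\cF$. Let $X'\to X$ be the resolution from Lemma \ref{lem:res}. It consists of $r$ blow-ups, whose exceptional curves have total transforms $E_1,\dots,E_r$. The quotient
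\[
\pi:X'\longrightarrow Y'=X'/\cF'
\]
is a smooth rational surface. On $X'$ we consider
\[
K=K_{X'}=\sum E_i,\qquad D'=K_{\cF'}=D-\sum(l_i-1)E_i,\qquad B=K+D'.
\]
The normal bundle $T_{X'}/\cF'$ descends to a line bundle $G$ on $Y'$, locally generated by $\partial_y$. Put $M=K_{Y'}-G$. By \eqref{eq:basic},
\begin{equation}\label{eq:GM}
\pi^*G=D'-K,\qquad \pi^*M=D-\sum(l_i-3)E_i,\qquad M=G+\pi_*K.
\end{equation}

\begin{lemma}\label{lem:num}
Let $m=\chi(Y',G)$. Then
\[
r=10-4m,\qquad \sum(4l_i-5)=30,\qquad \sum(l_i-2)=3m,
\]
\[
D^2=6+\sum(l_i-1)(l_i-4).
\]
Moreover $h^0(G)=0$ and $h^0(M)\geq m$.
\end{lemma}

\begin{proof}
Both $X'$ and $Y'$ have Euler number $24+r$. As $\cF'$ is regular, \eqref{eq:basic} gives $D'^2=K\cdot D'-24-r$. Noether's formula on $Y'$ reads
\[
12=24+r+\tfrac13(K+2D')^2.
\]
Hence $\sum(l_i-1)=K\cdot D'=(30+r)/4$, and Riemann--Roch gives $m=(10-r)/4$. This proves the first three identities. The fourth follows from $24+D^2=\sum(l_i^2-l_i-1)$. Finally $K_{Y'}=2G+\pi_*K$ is not effective, so $h^0(G)=0$ and $h^0(M)=h^2(G)\geq m$.
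\end{proof}

The vanishing of the plurigenera of $Y'$ has further consequences.

\begin{lemma}\label{lem:trace}
\leavevmode
\begin{enumerate}
\item[(i)] A curve of multiplicity $2$ in $K$ is invariant. Thus each singular point of $\cF$ needs either one or at least four blow-ups.
\item[(ii)] Suppose that one blow-up suffices, with exceptional curve $E$. Then $l\equiv 2\bmod 3$. If $l>2$, then $\pi(E)$ has a triple point.
\item[(iii)] The ratio of two non-zero sections of $B$ lies in $k(Y')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The trace $\pi_*\omega_{X'}\to\omega_{Y'}$ is locally given by
\[
(a_0+a_1x+a_2x^2)\,dx\wedge dy\longmapsto a_2\,d(x^3)\wedge dy\qquad(a_i\in k[[x^3,y]]).
\]
It kills the regular $2$-form of $X'$, because $p_g(Y')=0$. So $K$ has local equation $g=a_0+a_1x$. Since $\partial_x^2g=0$, the function $g$ cannot vanish to order exactly $2$ along a non-invariant curve. A second blow-up over a point of $X$ creates a curve of multiplicity $2$, so (i) follows from Lemma \ref{lem:res}(ii).

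In (ii), $g$ is an equation of $E$. The tangency divisor has degree $l-2$ and local ideal $(g,\partial_xg)=(a_0,a_1)$, whose colength is divisible by $3$. At a point of tangency, $E$ is therefore given by $y=\varphi(x)$ with $\varphi\in x^3k[[x]]$. Both coordinates $x^3,y$ of $Y'$ vanish on $E$ to order at least $3$ there, which gives the triple point.

For (iii), note that $2B=K+\pi^*K_{Y'}$. The trace of the square is a non-degenerate quadratic form on the three-dimensional $k(Y')$-vector space of rational sections of $B$. On $H^0(B)$ it takes values in $H^0(2K_{Y'})=0$. So $H^0(B)$ spans a totally isotropic subspace, which has dimension at most one.
\end{proof}

\begin{proposition}\label{prop:def}
The first order deformations of the pair $(X',\cF')$ form a space of dimension at most $r/2+h^0(B)+h^0(M)$.
\end{proposition}

\begin{proof}
Locally, a deformation of $\cF'$ is generated by $\partial_x+\epsilon g\partial_y$. It is closed under third powers if and only if $\partial_x^2g=0$. Then $g=\partial_xh$, and the coordinate $y-\epsilon h$ trivializes the deformation. Hence the deformations are classified by $H^1(\mathcal T)$, where $\mathcal T$ is the sheaf of vector fields preserving $\cF'$. These are the fields $a\partial_x+h\partial_y$ with $\partial_xh=0$, so there is an exact sequence
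\[
0\to\cF'\to\mathcal T\to G\to 0.
\]
There are no vector fields on $X'$ \cite{RS1}, and $\chi(\cF')=-(10+r)/4$ by Riemann--Roch. Serre duality gives
\[
h^1(\cF')=\frac{10+r}{4}+h^0(B),\qquad h^1(G)=h^0(M)-\frac{10-r}{4}.\qedhere
\]
\end{proof}

\section{$(-2)$-curves and positivity}\label{s:curves}

In this section and the next, we assume $\sigma(X)\geq 8$. This is used in two ways. First, $X$ has no $3$-divisible $A_2^n$ configuration \cite[Theorems 1.1, 1.2]{KS2}. Second, any Gram matrix of classes in $\NS(X)$ has rank at most $22-2\sigma\leq 6$ modulo $3$. We call this rank the $3$-rank. For $A_{3j-1}$ and $E_6$ it is one less than the rank, and for the other irreducible root lattices it equals the rank. So a root lattice in $\NS(X)$ has rank at most $12$, with equality only for $6A_2$.

\begin{lemma}\label{lem:N}
There is a Zariski decomposition $D=P+N$. The support of $N$ contains no singular points of $\cF$ other than radial ones, and its connected components are among the following.
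\[
\begin{array}{c|c|c|c|c}
\text{type}&\text{coefficients}&-N^2&\text{radial points}&3\text{-rank}\\ \hline
A_1&1/2&1/2&1&1\\
A_2&1,1&2&1&1\\
E_6&2,3,3,3,2;\,2&6&3&5
\end{array}
\]
In particular, $-N^2\leq 12$, and $\cF$ has a singular point which is not radial.
\end{lemma}

\begin{proof}
The surface $X/\cF$ is $\bbQ$-factorial, and its canonical class pulls back to $2D$. The minimal model program holds for $\bbQ$-factorial surfaces \cite{T}. The contracted curves correspond to a negative definite configuration of $(-2)$-curves on $X$. Reaching a Mori fibre space would take at least $20$ of them. So the program ends with a nef canonical class, which gives the decomposition.

Call a curve $C$ \emph{special} if $D\cdot C<0$. Such a curve lies in $N$, so it is a $(-2)$-curve. It is invariant, since otherwise $D\cdot C\geq 2$. Its square on $X'$ is divisible by $3$. Hence $D\cdot C=-1$, and $C$ contains exactly one singular point, which is radial. Special curves can only meet at their radial points, so they form configurations $A_1$ and $A_2$. Let $N_1$ be their sum with the coefficients from the table. Then $D-N_1$ is orthogonal to all special curves.

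Consider a connected component of $N$. If $D-N_1$ is non-negative on all its curves, then $N\leq N_1$ there by negative definiteness, and the component is of one of the first two types. Otherwise it contains a curve $C$ with
\[
0\leq D\cdot C<N_1\cdot C.
\]

Suppose that $C$ is invariant. It meets special curves only at their radial points, so it meets no $A_2$. Let it meet $j$ curves of type $A_1$, and let $\zeta|_C$ have $z$ further zeros. Then $0\leq j+z-2<j/2$, so $(j,z)$ is $(1,1)$, $(2,0)$ or $(3,0)$. In each case $C$ has square $-4$ or $-5$ on $X'$, which is impossible.

So $C$ is not invariant, and $2\leq D\cdot C<N_1\cdot C$. In an ADE diagram this requires $C$ to meet two $A_2$ and one $A_1$, forming $E_6$. Then $D\cdot C=2$, so $C$ contains no singular point. The $E_6$ is the whole component, as $E_7$ and $E_8$ have $3$-rank at least $7$. The coefficients are determined by the degrees of $D$.

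If all singular points were radial, Lemma \ref{lem:num} would give $r=10$ and $D^2=-14$, contradicting $D^2\geq N^2\geq -12$.
\end{proof}

\begin{proposition}\label{prop:big}
We have $P^2>0$.
\end{proposition}

\begin{proof}
Suppose first that $P=0$. If $N$ has $j>0$ components $A_1$, half their sum is an integral class of square $-j/2$. As $j\leq 6$, we get $j=4$. Then this class is effective by Riemann--Roch, which is absurd for half of a rigid reduced divisor. So $N$ is integral, and $\cF$ is defined by a rational $1$-form $\eta$ with divisor $-N$. We have $N\neq 0$, as $H^0(\Omega^1_X)=0$.

A regular $2$-form on $X\setminus N$ is a constant multiple of the nowhere vanishing one. At a non-radial singular point, both $\eta$ and $d\eta$ vanish. Hence $d\eta=0$ and $\eta\wedge\mathcal C\eta=0$, where $\mathcal C$ is the Cartier operator. Since $\eta$ has isolated zeros, $\mathcal C\eta=\lambda\eta$ with $\lambda\in k$.

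If $\lambda\neq 0$, then after scaling $\eta=dg/g$ for a rational function $g$. The poles are simple, so $N$ consists of $A_2$'s, and $\dv(g)$ exhibits a $3$-divisible configuration. If $\lambda=0$, then $\eta$ has no simple poles, so the reduced divisor $R$ of $N$ is a single $E_6$. Then $\eta$ is a section of the last term of
\[
0\to\cO(R)\to F_*\cO(3R)\to d\cO_X\otimes\cO(R)\to 0,
\]
where $F$ is the absolute Frobenius. As $H^1(\cO(R))=0$ and $h^0(3R)=1$, this term has no non-zero section. Both cases are impossible.

\smallskip
Now suppose that $P\neq 0$ and $P^2=0$. Then $P$ is proportional to the fibre class of a genus one fibration, and $D$ has fibre degree zero. The fibration is elliptic, since a quasi-elliptic one gives a root lattice of rank $20$. By \eqref{eq:basic}, the induced fibration on $Y'$ is elliptic as well. The Mordell--Weil ranks agree, and the relatively minimal model of $Y'$ has Picard number $10$. By the Shioda--Tate formula, the root lattices of the fibres of the two relatively minimal fibrations differ in rank by $12$. So this lattice is $6A_2$ for $X$, and zero for the rational surface.

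We pass to the Jacobians $J_X$ and $J_Y$. They have the same fibre types, and they are K3 and rational, respectively \cite[Chapter 4]{CDL}. A fibre of type IV is wild in characteristic $3$ and has $v(\Delta)\geq 5$, so $X$ has a fibre of type $\mathrm I_3$. If $\cF$ were tangent to the fibres, then $j(J_Y)=j(J_X)^3$ would have a pole of order $9$, which is impossible. Therefore $J_X$ is the Frobenius base change of
\[
J_Y:\quad y^2=x^3+a_2x^2+a_4x+a_6,\qquad \Delta=a_2^2a_4^2-a_2^3a_6-a_4^3,
\]
where $a_i$ is a binary form of degree $i$ and $a_2\neq 0$.

The pulled back equation has discriminant of degree $36$, so it is non-minimal over some fibre of type II. Additive reduction persists under inseparable base change, whence $v(\Delta)\geq 5$ at this fibre. We may assume that all $a_i$ vanish there, with $v(a_6)=1$. If $v(a_2)=1$, then $v(\Delta)\leq 4$. So $a_2$ is a square. After the base change all $a_i$ are cubes, and the translation of $x$ by $a_4/a_2$ gives
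\[
J_X:\quad y^2=x^3+g^2x^2+h^3
\]
with rational functions $g\neq 0$ and $h$. The line $y=gx$ is an inflectional tangent, so $J_X$ has a $3$-torsion section (compare \cite{IL}).

By Tsen's theorem this section comes from a divisor class $L$ on $X$ such that $3L$ is vertical, but $L$ is not. On each reducible fibre, the three coefficients of $3L$ add up to $0$ modulo $3$. So they are either all equal or all distinct modulo $3$. They are distinct on some fibre, since the fibre class is primitive. Moving all multiples of the fibre class into that fibre, we obtain a $3$-divisible $A_2^n$ configuration. This is a contradiction.
\end{proof}

\section{The remaining singularities}\label{s:bound}

Put $q=P^2>0$. Let $n_l$ count the centres with invariant $l$ which are equal or infinitely near to a non-radial singular point on $X$. By Lemma \ref{lem:N}, $-N^2$ is at most twice the number of radial points on $X$. Thus Lemmas \ref{lem:num} and \ref{lem:res}(i) give
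\begin{equation}\label{eq:q}
0<q\leq 6-2(n_2+n_3)+\sum_{l\geq 5}(l-1)(l-4)n_l,\qquad n_2\geq 2n_1.
\end{equation}
By Lemma \ref{lem:trace}, a non-radial point either needs at least four blow-ups, or it needs a single one and has $l\geq 5$.

\begin{proposition}\label{prop:cases}
There are centres with $l\geq 5$, and they are points of $X$ itself. Their number $\nu$ and their invariant $l$ are as in one of the following cases.
\[
\begin{array}{c|c|c|c|c}
&r&\nu&l&q\\ \hline
\mathrm{(a)}&6&1&5&\leq 10\\
\mathrm{(b)}&6&1&6&\leq 12\\
\mathrm{(c)}&2&1&8&\leq 34\\
\mathrm{(d)}&2&2&5&\leq 14
\end{array}
\]
If $q\geq 8$ in case {\rm (a)}, the other five centres are radial points on $X$.
\end{proposition}

\begin{proof}
Suppose that $m\leq 0$, so $n_1\geq\sum_{l\geq 3}(l-2)n_l$. Lemma \ref{lem:num} and \eqref{eq:q} give
\[
30\geq 5n_1+\sum_{l\geq 3}(4l-5)n_l,
\]
which excludes $l\geq 6$. Then
\[
3n_3+4n_4+6n_5\leq n_2+n_3\leq 2+2n_5.
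\]
Hence $n_3=n_4=n_5=0$ and $n_1+n_2\leq 3$. This leaves no room for a non-radial point, contrary to Lemma \ref{lem:N}. So $r=2$ or $6$.

If $r=2$, the centres are distinct points of $X$ with $l_1+l_2=10$ and $l_i\equiv 2\bmod 3$. This gives (c) and (d).

Let $r=6$. Then $n_1\leq 1$ and $\sum_{l\geq 3}(l-2)n_l=3+n_1$. Assume that all $l_i\leq 4$, so $n_2+n_3\leq 2$. If $n_1=0$, then $n_3=n_4=1$ and $n_2\leq 1$, which is again too few centres. If $n_1=1$, then five centres with invariants $1,2,2,4,4$ lie over one point. By Lemma \ref{lem:res}(iii), this point has $l=4$, and the other centre with $l=4$ is proximate only to it. The exceptional curve of the latter is invariant by Lemma \ref{lem:trace}(i), and this contradicts Lemma \ref{lem:res}(ii).

So one centre has $l=5$ or $6$, and all others have $l\leq 3$. It lies on $X$ by Lemma \ref{lem:res}(iii). If $l=6$, then $n_1=1$ and $n_2\geq 2$. The bounds for $q$ follow from \eqref{eq:q}. If $q\geq 8$ in case (a), then $n_2+n_3\leq 1$ and $n_1=0$, which gives the last claim.
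\end{proof}

Let $E$ be the total transform on $X'$ of the exceptional curves of these $\nu$ points, and let $\bar E$ be the strict transform. The components of $\bar E$ are not invariant by Lemma \ref{lem:res}(ii). Let $\Sigma$ consist of all other exceptional curves and the strict transforms of the components of $N$. This configuration is negative definite. Write $L^*$ for the orthogonal projection of a class $L$ to $\Sigma^\perp$. The projection preserves effective and nef $\bbQ$-classes. We have
\[
K^*=E,\qquad (\pi^*M)^*=P-(l-3)E=:P',\qquad B^*=P'-E,
\]
and hence
\begin{equation}\label{eq:degs}
P'\cdot\pi^*M=q-\nu(l-3)^2,\qquad P'\cdot B=q-\nu(l-3)(l-2).
\end{equation}
In cases (a)--(d), the first number is at most $6,3,9,6$, and the second is at most $4,0,4,2$.

\begin{lemma}\label{lem:nef}
The class $P'$ is nef.
\end{lemma}

\begin{proof}
As $m\geq 1$, the class $M$ is effective, and so is $P'$. Suppose that $P'\cdot Z<0$ for a curve $Z$, and put $z=\pi(Z)$. Since $P$ is nef, we have $E\cdot Z>0$, so $\pi_*E\cdot z\geq 1$. The projection $\kappa$ of $K_{Y'}$ to $\pi(\Sigma)^\perp$ satisfies $\pi^*\kappa=2P'-3E$. Thus $\kappa\cdot z<-1$.

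Contract $(-1)$-curves in $\pi(\Sigma)$ as long as possible, to get a smooth surface $Y''$. Then $\kappa$ is the pull-back of $K_{Y''}$ plus an effective $\bbQ$-divisor supported on the remaining curves. So the image of $z$ has canonical degree less than $-1$, and it is nef by adjunction. But $P'$ is the pull-back of an effective class on $Y''$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cliff}
Let $E_i$ be the total transform belonging to one of the $\nu$ points, and let $e\subset Y'$ be the image of the strict transform. Let $V\subset H^0(Y',L)$ have dimension $v\in\{2,3,4\}$. If no non-zero element of $V$ vanishes on $e$, then $\pi^*L\cdot E_i\geq 2v-2$.
\end{lemma}

\begin{proof}
Let $Y_1$ be the quotient of the blow-up of $X$ in this point alone. The image of $e$ in $Y_1$ is an integral Cartier divisor, defined by the cube of an equation of the exceptional curve. By adjunction, it has arithmetic genus $l-2\geq 3$. The reflexive sheaf on $Y_1$ defined by $L$ restricts to a torsion-free sheaf of rank one and degree $\pi^*L\cdot E_i$ on this curve, with at least $v$ sections. If its $H^1$ vanishes, the claim follows from Riemann--Roch. Otherwise it is Clifford's inequality for such sheaves \cite[Appendix]{EKS}.
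\end{proof}

We can now prove the estimate on which Theorem \ref{thm1} rests.

\begin{theorem}\label{thm:key}
If $\sigma(X)\geq 8$, then the first order deformations of $(X',\cF')$ form a space of dimension at most $6$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:def}, it suffices to verify the following upper bounds.
\[
\begin{array}{c|c|c|c|c|c}
&\mathrm{(a)},\ q<8&\mathrm{(a)},\ q\geq 8&\mathrm{(b)}&\mathrm{(c)}&\mathrm{(d)}\\ \hline
r/2&3&3&3&1&1\\
h^0(B)&1&2&1&2&1\\
h^0(M)&2&1&2&3&4
\end{array}
\]

Suppose that $h^0(B)\geq 2$. By Lemma \ref{lem:trace}(iii), the moving part of $|B|$ is the pull-back of a linear system on $Y'$ without fixed components. Let $L$ be its class and $C=\pi^*L$. As $B-C$ is effective and $P'$ and $C^*$ are nef,
\[
P'\cdot C\leq P'\cdot B\leq 4,\qquad (P'-E)\cdot C=B\cdot C^*\geq (C^*)^2\geq C^2\geq 0.
\]
A member containing one of the curves $e$ would give $P'\cdot C\geq 3(l-3)\geq 6$. So Lemma \ref{lem:cliff} applies, and
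\[
2\nu\leq E\cdot C\leq P'\cdot C\leq P'\cdot B.
\]
By \eqref{eq:degs}, this leaves only (c), and (a) with $q\geq 8$. If $h^0(B)\geq 3$, the same lemma gives $E\cdot C=P'\cdot C=4$. Then $(C^*)^2=C^2$, so $C=C^*$ and $4=\pi^*M\cdot C=3M\cdot L$, which is absurd.

Next, a non-zero section of $M$ cannot vanish on all of $\pi(\bar E)$. Indeed, this would give $P'\cdot\pi^*M\geq 3\nu(l-3)$, which leaves only (a) with $q=10$. There $M$ has degree $-1$ on the images of the five other exceptional curves. So the section would vanish on $\pi_*K$, and $G$ would be effective by \eqref{eq:GM}, contrary to Lemma \ref{lem:num}.

Since $\pi^*M\cdot E_i=l-3$, Lemma \ref{lem:cliff} now gives the bounds for $h^0(M)$, except in (a) with $q\geq 8$. In that case $e$ has a triple point by Lemma \ref{lem:trace}(ii), while $M\cdot e=2$. So no member of $|M|$ passes through this point, and $h^0(M)\leq 1$.
\end{proof}

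\section{Examples}\label{s:ex}

We turn to the surfaces \eqref{eq:Y}. Their equation is $y^2=\alpha w^2+\beta w+\gamma$ with
\[
\alpha=t^6+t^4,\qquad \beta=-t^7+t^6+1,\qquad \gamma=t^8+ct^3+t
\]
and discriminant
\[
\delta=\beta^2-\alpha\gamma=t^{13}-t^6-t^5+1-ct^7(t^2+1).
\]
For $\bar f=u-(t+w)y$, expansion gives
\begin{equation}\label{eq:norm}
f\bar f=s(w)t^3+n(w),\qquad s=-w^5+w^4-cw-1,\quad n=(w^3-c)^2-w^3.
\end{equation}
Call $c$ \emph{admissible} if $\delta$ and $s$ are separable and $s$ is prime to $n$. For $c=0$, the polynomial $s$ is irreducible over $\bbF_3$, and the irreducible factors of $\delta$ are
\begin{equation}\label{eq:factors}
t-1,\qquad t+1,\qquad t^4+t^2-t+1,\qquad t^7+t^4-t^2-t-1.
\end{equation}
So $0$ is admissible, and so are all but finitely many $c$. Fix an admissible $c$.

\subsection{The rational surface}

Completing the conics in $\bbP^2$, we get a smooth conic bundle over the affine $t$-line with $13$ singular fibres. Near $t=\infty$, where we take $\sqrt\alpha=t^3+\cdots$, the conic is parametrized by
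\[
w=x+\frac{\delta}{\alpha(\alpha x-\beta)},\qquad
y=\sqrt\alpha\left(x-\frac\beta\alpha-\frac{\delta}{\alpha(\alpha x-\beta)}\right).
\]
We use the coordinate $x$ to add a smooth fibre $\Gamma_\infty$. Along $\Gamma_\infty$, away from its point $x=\infty$, we have $w=x+1$ and $y/t^4=1$. The resulting smooth projective surface $S$ has $K_S^2=-5$ and $c_2(S)=17$.

Let $\Gamma$ be the fibre class, $\Gamma_0$ the fibre at $t=0$, and $H$ the polar curve of $w$. The form $dt\wedge dw/y$ has divisor $2\Gamma_\infty-H$. Therefore
\[
K_S=2\Gamma-H,\qquad H\cdot\Gamma=2,\qquad H^2=3.
\]
The polynomial \eqref{eq:norm} is irreducible. So the zeros of $f$ on $Y_c$ form a single reduced curve, birational to $st^3+n=0$. We denote its closure by $e_1$. Along $H$ we have
\begin{equation}\label{eq:atH}
f/w^3=-1+(y/w-t^3)/w+O(w^{-2}).
\end{equation}
Along $\Gamma_\infty$, away from $x=\infty$, we have $\bar f/t^5=1$ and thus $t^2f=s(w)$. It follows that
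\[
\dv(f)=e_1+2\Gamma_\infty-3H.
\]
In particular $e_1^2=3$ and $e_1\cdot\Gamma=6$. The curve $e_1$ meets $\Gamma_\infty$ transversally, at the five roots of $s$ and at $x=\infty$.

\subsection{The foliation}

Let $\cG$ be the foliation on $S$ defined by $\eta=df/f$. Its field of invariants is $k(X_c)$.

\begin{lemma}\label{lem:G}
The singular points of $\cG$ are six radial points, at $e_1\cap\Gamma_\infty$, and a saddle at $H\cap\Gamma_0$. The curves $e_1$ and $H$ are invariant, and $K_S+2K_\cG=e_1$.
\end{lemma}

\begin{proof}
Differentiating $f^2+uf+st^3+n=0$ gives
\[
(t+w)y\,df=t^3\Bigl(f\bigl((t+w)(dt+dw)+dw\bigr)+s'(w)\,dw\Bigr).
\]
So $\eta$ vanishes to order at least $3$ along $\Gamma_0$, and
\[
\eta\wedge dw=t^3\,dt\wedge dw/y.
\]
By \eqref{eq:atH}, $\eta$ is regular and non-zero at the generic point of $H$, and $H$ is invariant. Hence $\dv(\eta)=3\Gamma_0-e_1-\Gamma_\infty$, and the logarithmic pole $e_1$ is invariant. We get $K_\cG=K_S-\dv(\eta)=2H-2\Gamma$, so $K_S+2K_\cG=3H-2\Gamma=e_1$. By \eqref{eq:basic},
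\[
\sum\mu=17+(2H-2\Gamma)\cdot(3H-4\Gamma)=7.
\]

At each point of $e_1\cap\Gamma_\infty$, the function $f$ equals $x_1x_2^2$ up to a cube, in suitable local coordinates. So these six points are radial. At $H\cap\Gamma_0$, the functions $t$ and $y/w$ are local coordinates, and $H$ is given by $(y/w)^2=t^4(1+t^2)$. Two invariant branches meet here with multiplicity $2$, so this is the seventh singular point, and it has $\mu=1$. Near it, $\cG$ is generated by the closed form $\eta/t^3$. So the linear part has trace zero, and the point is a saddle.
\end{proof}

\begin{proposition}\label{prop:K3}
For admissible $c$, the surface $X_c$ is a Zariski K3 surface.
\end{proposition}

\begin{proof}
Resolve $\cG$ by nine blow-ups $S'\to S$, and let $\rho:S'\to X'_c$ be the quotient. Both surfaces are smooth with $b_2=24$. Keep the name $e_1$ for its strict transform, and let $e_2$ be the strict transform of the first exceptional curve over the saddle. These are disjoint invariant curves of square $-3$. So $e_i=\rho^*C_i$ for disjoint curves $C_i$ of square $-1$. By Lemma \ref{lem:G} and \eqref{eq:basic}, $\rho^*K_{X'_c}=e_1+e_2$. Thus the $C_i$ are exceptional curves of the first kind. Their contraction has numerically trivial canonical class and $b_2=22$, so it is a K3 surface. It is Zariski because $S'$ is rational.
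\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s:pf1}

\subsection{Proof of Theorem \ref{thm1} (i)}

By \cite[Theorem 1.1]{KS2}, the surface $X$ has a $3$-divisible $A_2^6$ configuration. Let $\bar X$ be its contraction, and let $Z\to\bar X$ be the associated normal triple cover. By \cite[Theorem 5.2]{KS2}, $Z$ is either rational or a K3 surface with rational double points. In the second case, $Z\to\bar X$ is a $\mu_3$-quotient between K3 surfaces with rational double points. Such surfaces have finite height \cite[Theorem 1.3]{M}. As $X$ is supersingular, $Z$ is rational. \qed

\subsection{Proof of Theorem \ref{thm1} (ii)}

Consider all pairs $(X,\cF)$ with rational quotient and given Artin invariant $\sigma\geq 8$. They form a bounded family. Indeed, $2P$ is an integral nef class with $0<(2P)^2\leq 136$. The divisor $N$ is one of finitely many combinations of the $(-2)$-curves orthogonal to $P$. The foliation is given by a section of $\Omega^1_X(P+N)$, and it is resolved by at most six blow-ups.

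By noetherian induction, the pairs $(X',\cF')$ therefore occur in finitely many families of blown-up K3 surfaces with regular foliation over irreducible varieties $T$, and they are dense in each $T$. After further stratification and finite covers, we may assume that all members have Artin invariant $\sigma$ and that the N\'eron--Severi lattices are marked. This gives a period map on each $T$ \cite{O}.

Choose a relatively ample class. Polarized blown-up K3 surfaces with a regular foliation form a Deligne--Mumford stack, as they have no vector fields. By Theorem \ref{thm:key}, its tangent space has dimension at most $6$ at the images of a dense subset of $T$. So the image of $T$ in the stack has dimension at most $6$. Isomorphic surfaces have the same period up to the finite orthogonal group of the discriminant form. Hence the image of the period map has dimension at most $6$ as well. \qed

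\subsection{Proof of Theorem \ref{thm1} (iii)}

The periods of all supersingular K3 surfaces of Artin invariant $\sigma$ form a set of dimension $\sigma-1$ \cite{O}, which exceeds $6$ for $\sigma\geq 8$. Now combine (i), (ii) and \cite[Theorem 1.1]{KS2}. \qed

\section{Proof of Theorem \ref{thm2}}\label{s:pf2}

By Proposition \ref{prop:K3} and \cite[Theorems 1.1, 1.2]{KS2}, it remains to compute the Artin invariants.

\subsection{A ternary code}

We express $\sigma(X_c)$ through a linear code, in the spirit of Shimada's work in characteristic $2$ \cite{Sh}. The lattice $\rho^*\NS(X'_c)$ contains $3\NS(S')$. Its image
\[
W\subset V=\NS(S')/3\NS(S')
\]
is totally isotropic. Since $\NS(S')$ is unimodular, the projection formula shows that $\rho^*$ maps $\NS(X'_c)^\vee$ onto the preimage of $W^\perp$. So the discriminant group of $X_c$ is $W^\perp/W$, and
\begin{equation}\label{eq:sigma}
\sigma(X_c)=12-\dim W.
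\end{equation}

There is an orthogonal decomposition $V=V_{13}\oplus V_4\oplus V_7$ into non-degenerate subspaces of the indicated dimensions. The space $V_{13}$ has the orthogonal basis $p_1,\dots,p_{13}$, where $p_j$ is the difference of the two components of a singular fibre of $S$; thus $p_j^2=-4\equiv-1$. Let $\varepsilon_1,\dots,\varepsilon_5$ be the exceptional curves over the roots of $s$. Then $V_4$ is spanned by their differences. Finally $V_7$ is spanned by $\Gamma$, $H$, $\sum\varepsilon_i$ and the four other exceptional classes.

The invariant curves $e_1$, $e_2$ and the strict transform of $H$ give classes in $W\cap V_7$. They are independent, as one sees by intersecting with $\Gamma$ and with the exceptional curves. Since $W$ is isotropic,
\begin{equation}\label{eq:V7}
\dim(W\cap V_7)=3.
\end{equation}

\subsection{Proof of Theorem \ref{thm2} (i)}

Let $c=0$. Everything is defined over $\bbF_3$, so $W$ is stable under the Frobenius element $\phi$ of the Galois group. This acts trivially on $V_7$: the two radial points over the saddle are not interchanged, because $H$ passes through only one of them. On $V_4$ its characteristic polynomial is the cyclotomic polynomial $\Phi_5$.

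The components of a singular fibre are distinguished by $\sqrt\alpha$. For a root $t$ of any of the factors \eqref{eq:factors}, the norm of $t^2+1$ to $\bbF_3$ is $-1$, so $\alpha$ is not a square in $\bbF_3(t)$. Hence the characteristic polynomial of $\phi$ on $V_{13}$ is
\[
(x+1)^2(x^4+1)(x^7+1)=(x+1)^3(x^2+x-1)(x^2-x-1)\Phi_{14}.
\]
The space $W$ is the sum of its primary components. The polynomials $\Phi_5$ and $\Phi_{14}$ are irreducible over $\bbF_3$ and belong to non-degenerate subspaces. So they do not contribute to $W$.

\begin{lemma}
The factors $x^2\pm x-1$ do not contribute to $W$.
\end{lemma}

\begin{proof}
The normalization of $e_1$ is a projective line with coordinate $\tau$, where $\tau^3=w-1$. At the point $\tau=0$ of $e_1$, the functions $t$ and $w-1$ are local coordinates of $S'$. Both vanish to order $3$ in $\tau$, because $n=w^3(w-1)^3$. So every function which is regular at this point has vanishing $\tau$-derivative there.

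Represent the restriction to $e_1$ of a line bundle on $S'$ by a Cartier divisor avoiding this point, with pull-back $\sum n_zz$ on the normalization. Put
\[
\psi=\sum_z\frac{n_z}{1-w(z)}.
\]
For the divisor of a function, this is the cube of the logarithmic derivative at $\tau=0$, which is zero. So $\psi$ is a well-defined additive map on $V$, compatible with Frobenius. It vanishes on $W$, since pull-backs under $\rho$ have all $n_z$ divisible by $3$.

Let $t$ be a root of $t^4+t^2-t+1=t^4+(t+1)^2$. Then $\alpha=\beta=\gamma$, so the components of the fibre are $y=\pm\sqrt\alpha\,(w-1)$. On each of them, $\psi$ is the logarithmic $w$-derivative of $f$ at $w=1$. For their difference $p$ we find
\[
\theta:=\psi(p)=\frac{2\sqrt\alpha\,(t+1)}{u(t,1)}.
\]
By \eqref{eq:norm}, $u(t,1)^2=-t^3$. Using $t^3(t-1)^2=-1$, we obtain
\[
\theta^2=\alpha t=t^3(t-1),\qquad \theta^8=t^6=t^3-t+1.
\]
Consequently
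\[
\theta^9+\theta^3-\theta=\theta\,t(t^3-1),\qquad
\theta^9-\theta^3-\theta=-\theta\,t(t^3+t^2+1).
\]
Neither vanishes, as $t$ has degree $4$ over $\bbF_3$. So $(\phi^2\pm\phi-1)p\notin W$. These two vectors generate the two irreducible primary components in question.
\end{proof}

It remains to consider the $(-1)$-eigenspace $U$ of $\phi$. It has an orthogonal basis consisting of the two $p_j$ at $t=\pm1$ and a signed sum of seven further $p_j$. All three vectors have square $-1$. Hence $\dim(W\cap U)\leq 1$, and a non-zero isotropic vector of $U$ involves exactly nine of the $p_j$.

Suppose that $W\cap U=0$. Then $\phi$ has a three-dimensional eigenspace on
\[
W^\perp/W\cong N_0:=3\NS(X_0)^\vee/3\NS(X_0).
\]
Let $F=1\otimes\mathrm{Frob}$ on $N_0\otimes\overline{\bbF}_3$, and let $\mathcal K$ be the kernel of the Chern class map from this space to $H^2_{\mathrm{dR}}$. By \cite[\S3]{O}, the intersection $\ell=\mathcal K\cap F\mathcal K\cap\dots\cap F^{\sigma-1}\mathcal K$ is a line whose iterates under $F$ span $N_0\otimes\overline{\bbF}_3$. Since $X_0$ is defined over $\bbF_3$, the operator $\phi F$ preserves $\mathcal K$, and hence $\ell$. Thus $F^i\ell=\phi^{-i}\ell$, and $\phi$ has a cyclic vector. Its eigenspaces are then at most one-dimensional, a contradiction.

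Therefore $\dim(W\cap U)=1$. By \eqref{eq:V7} and \eqref{eq:sigma}, we conclude that $\dim W=4$ and $\sigma(X_0)=8$. \qed

\subsection{Proof of Theorem \ref{thm2} (ii)}

The construction of Section \ref{s:ex} works in a family over the open set of admissible $c$, since the singular points of $\cG$ form an \'etale cover of it. Let $W_{\mathrm{gen}}$ be the code of the geometric generic member, and $W_0$ the code for $c=0$. Specialization identifies the spaces $V$, respects the vectors $p_j$ up to sign, and maps $W_{\mathrm{gen}}$ into $W_0$. By \eqref{eq:V7}, $W_{\mathrm{gen}}$ has dimension $3$ or $4$.

If the dimension is $4$, then $W_{\mathrm{gen}}\cap V_{13}$ is a line whose generator involves exactly nine of the $p_j$. This line is stable under the Galois group of $\bbF_3(c)$. But $\delta$ is linear in $c$ with coprime coefficients, so it is irreducible over $\bbF_3(c)$. Thus the Galois group permutes the thirteen lines $\bbF_3p_j$ transitively, which is a contradiction.

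Hence the generic member has Artin invariant $9$. The locus where the Artin invariant drops is closed, so it is finite. \qed

\end{document}
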